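\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The sharp threshold for intersection properties of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach spaces, intersection properties of balls, Helly numbers}

\begin{abstract}
A Banach space has the $n.k$ intersection property if $n$ closed balls have a common point whenever any $k$ of them have one. We prove that for $k\geq 3$ the $(2k-2).k$ property implies the $n.k$ property for all $n$.

We also show that $2k-2$ cannot be lowered. For each $k\geq 4$ this is witnessed by an equivalent norm on $c_0$. Together, the two results determine the best bound in a theorem of Lindenstrauss from 1964.
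\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}
We work with real Banach spaces, and $B(x,r)$ denotes the closed ball with center $x$ and radius $r$. A family of balls is {\em $k$-wise intersecting} if each subfamily with at most $k$ members has a common point. Let $n\geq k\geq 2$. Following Lindenstrauss \cite{Lin}, we say that a space has the {\em $n.k$ intersection property}, or the $n.k$.I.P., if each $k$-wise intersecting family of at most $n$ balls has a common point. It has the {\em finite $k$.I.P.} if this holds for all $n$. By Helly's theorem, see \cite{DGK}, spaces of dimension at most $k-1$ have the finite $k$.I.P.

Lindenstrauss \cite[Theorem 4.1]{Lin} proved that the $n.k$.I.P.\ implies the finite $k$.I.P.\ whenever
$$n>\frac{4k-5+\sqrt{1+8(k-1)^2}}{2}.$$
Thus there is a least $n\geq k$ for which the implication holds in every Banach space, and we call it $\nu(k)$. His bound gives $\nu(2)\leq 4$, $\nu(3)\leq 7$ and $\nu(4)\leq 10$, and it grows like $(2+\sqrt 2)k$. The case $k=2$ is part of his characterization of the preduals of $L_1$-spaces. It is sharp, since $\ell_1^3$ has the $3.2$.I.P.\ but not the $4.2$.I.P., see Hanner \cite{Han} and \cite{Lin}. The value of $\nu(k)$ for $k\geq 3$ was left open.

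The closest later results that we know of concern $k=3$. Continuing work of Hustad \cite{Hus}, Lima \cite{Lima76} showed that the $4.3$.I.P.\ suffices for complex Banach spaces. In \cite{Lima80} he proved that a finite-dimensional real space has the $4.3$.I.P.\ if and only if it is an $\ell_\infty$-sum of spaces of dimension one and two, so four balls suffice there too. (We recall that the estimate $\nu(3)\leq 6$ is also due to Lima. We have not verified this attribution, and we do not use the estimate.) Miesch and Pav\'on \cite{MP} extended the case $k=2$ to complete metric spaces, and Lindenstrauss's general theorem to spaces with a geodesic bicombing.

We settle the problem for every $k$.

\begin{thm}\label{main}
For all $k\geq 3$ we have $\nu(k)=2k-2$.
\end{thm}

In particular, the $4.3$.I.P.\ implies the finite $3$.I.P.\ in every real Banach space. On the other hand, the value $k+2$ that the case $k=2$ might lead one to expect is too small as soon as $k\geq 5$.

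Section \ref{Sec2} contains the lower bound. There we arrange for $2k-2$ balls to force a sequence that is required to converge to oscillate instead, and we show that fewer balls cannot do this.

Section \ref{Sec3} contains the upper bound. A counterexample would give us functionals, not all zero, with sum zero. We will prove that the norm of their sum equals the sum of their norms. The two sections can be read independently.

\section{Why are $2k-3$ balls not enough?}\label{Sec2}
\subsection{Discussion}
For $k=3$ the lower bound is immediate. Every space has the $3.3$.I.P., while Euclidean $3$-space fails the $4.3$.I.P.: center four balls at the vertices of a regular tetrahedron, and let the radius be the circumradius of a face. For the rest of this section we fix $k\geq 4$ and let $d=k-1$.

In an infinite-dimensional space, finitely many balls may have an empty intersection even though they meet after every enlargement of the radii. Examples go back at least to Alfsen and Effros \cite{AE}. In spaces of continuous vector-valued functions, the cause may be the lack of a continuous selection, a phenomenon known from the theory of Chebyshev centers, see \cite{AMS}. We will use such a space, with values in $\R^d$. Helly's theorem takes care of each argument separately, and the question becomes:\medskip

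\begin{center}{\em How many balls does it take to prevent a continuous selection?}\end{center}\medskip

\noindent We will design the norm so that the answer is $2d$.

\subsection{The space}
Let $H$ be a Euclidean space of dimension $d-1$, and let $\lambda=11/10$. Let $a_1,\ldots,a_d\in H$ be the vertices of a regular simplex centered at the origin, with $|a_i|=\lambda$. Their sum is $0$, any $d-1$ of them form a basis for $H$, and
$$|\langle a_i,a_j\rangle|=\frac{\lambda^2}{d-1}\leq\frac{\lambda^2}{2}\qquad(i\neq j).$$
Let $E=H\times\R$ with the Euclidean norm $|\cdot|$, and let
$$T=\{0\}\cup\{1/m\mid m\geq 1\}\subseteq\R.$$
For $t\in T$ and $z=(\xi,s)\in E$ we define
$$f_i^t(z)=\langle a_i,\xi\rangle+ts,\qquad \|z\|_t=\max\{|z|,|f_1^t(z)|,\ldots,|f_d^t(z)|\}.$$
Note that
\begin{equation}\label{sum}
\sum_{i=1}^d f_i^t(\xi,s)=dts.
\end{equation}

\begin{defi}
Let $M_k$ be the space of continuous functions $x:T\to E$, with
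$$\|x\|=\sup_{t\in T}\|x(t)\|_t.$$
\end{defi}

We have $|z|\leq\|z\|_t\leq 2|z|$. Hence $M_k$ is isomorphic to the space of convergent sequences in $\R^d$, and therefore to $c_0$.

\begin{obs}\label{caps}
If $r>0$ and $|z|\leq r$, then at most one of the $2d$ equations $\pm f_i^0(z)=r$ holds. Two equations with the same index are clearly incompatible, and two equations with indices $i\neq j$ would give
$$2r\leq|\pm a_i\pm a_j|\,r\leq\sqrt 3\,\lambda r<2r.$$
\end{obs}

\subsection{A family of $2d$ balls}
\begin{lem}\label{bad}
There are $2d$ balls in $M_k$ without a common point such that any $2d-1$ of them have a common point.
\end{lem}
\begin{proof}
Let $\beta(1/m)=(-1)^m/m$ and $\beta(0)=0$. Then $\beta$ is continuous on $T$ and $|\beta(t)|\leq t$. For $\sigma\in\{1,-1\}$ and $1\leq i\leq d$, let $B_{\sigma,i}$ be the ball with radius $R$ and center
$$c_{\sigma,i}(t)=\big((\beta(t)-\sigma R)\lambda^{-2}a_i,\,0\big).$$
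We will choose $R$ at the end. Since
$$\sigma f_i^t(x(t)-c_{\sigma,i}(t))=\sigma\big(f_i^t(x(t))-\beta(t)\big)+R,$$
each $x\in B_{\sigma,i}$ satisfies
\begin{equation}\label{half}
\sigma\big(f_i^t(x(t))-\beta(t)\big)\leq 0\quad\mbox{for all }t\in T.
\end{equation}
Conversely, a fixed $x\in M_k$ that satisfies (\ref{half}) is in $B_{\sigma,i}$ for all large $R$. Indeed, with $z=x(t)-c_{\sigma,i}(t)$ we have, uniformly in $t$ as $R\to\infty$,
$$|z|\leq R/\lambda+O(1),\qquad -\sigma f_i^t(z)=-R+O(1),\qquad |f_j^t(z)|\leq R/2+O(1)\quad(j\neq i).$$

Suppose that $x(t)=(\xi(t),s(t))$ is in all $2d$ balls. Then $f_i^t(x(t))=\beta(t)$ for all $i$ and $t$. By (\ref{sum}) we get $s(1/m)=(-1)^m$, which contradicts continuity at $0$.

Now leave out one ball, $B_{\sigma,j}$. Let $x(t)=(\xi(t),\sigma)$, where $\xi(t)$ is determined by
$$\langle a_i,\xi(t)\rangle=\beta(t)-\sigma t\qquad(i\neq j).$$
Then $x$ is continuous, and $f_i^t(x(t))=\beta(t)$ for $i\neq j$. By (\ref{sum}),
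$$\sigma\big(f_j^t(x(t))-\beta(t)\big)=d\,(t-\sigma\beta(t))\geq 0.$$
Thus $x$ satisfies (\ref{half}) for all pairs other than $(\sigma,j)$. These $2d$ functions $x$ do not depend on $R$, so one sufficiently large $R$ works for all of them.
\end{proof}

\subsection{Families of fewer balls}
\begin{lem}\label{select}
Let $B(c_l,r_l)$, $1\leq l\leq n$, be balls in $M_k$, where $n\leq 2d-1$. Assume that
$$P_t=\{z\in E\mid \|z-c_l(t)\|_t\leq r_l\mbox{ for all }l\}$$
is nonempty for every $t\in T$. Then the balls have a common point.
\end{lem}
\begin{proof}
If some $r_l$ is $0$, then $c_l$ is a common point, so we assume that the radii are positive. The sets $P_t$ are compact and convex. It suffices to find $p\in P_0$ with $\dist(p,P_t)\to 0$ as $t\to 0$, because we can then let $x(t)$ be the point of $P_t$ nearest to $p$.

Choose $y_t\in P_t$ for each $t>0$. These points form a bounded set, and every cluster point as $t\to 0$ is in $P_0$. If $P_0$ has only one element, we are done. So assume that it has more.

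The set $P_t$ is defined by the finitely many inequalities
$$|z-c_l(t)|\leq r_l\qquad\mbox{and}\qquad \sigma f_i^t(z-c_l(t))\leq r_l.$$
We say that an inequality of the second kind has {\em type} $(\sigma,i)$. We call an inequality {\em binding} if, for $t=0$, it is an equality on all of $P_0$. A convex function that attains its maximum over $P_0$ at a relative interior point is constant on $P_0$. Hence the nonbinding inequalities are strict on the relative interior of $P_0$, and continuity gives the following.\medskip

\noindent$(\dagger)$ Suppose that, along a sequence of parameters $t\to 0$, the points $z_t$ satisfy the binding inequalities at $t$ and converge to a relative interior point of $P_0$. Then $z_t\in P_t$ for all but finitely many of these $t$.\medskip

A Euclidean sphere contains no segment, so no inequality of the first kind is binding. By Observation \ref{caps}, each ball contributes at most one binding inequality. Thus at most $2d-1$ types occur among the binding inequalities. If $(\sigma,i)$ occurs, then $f_i^0$ is constant on $P_0$, and $f_i^t(y_t)$ converges to this constant.\medskip

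\noindent{\em Case 1}\newline
For some $j$, neither $(1,j)$ nor $(-1,j)$ occurs.

Let $p=(\xi_0,s_0)$ be a relative interior point of $P_0$. We define $z_t=(\xi_t,s_0)$ by prescribing $f_i^t(z_t)$ for all $i\neq j$. We let it be $f_i^t(y_t)$ if $(1,i)$ or $(-1,i)$ occurs, and $f_i^0(p)$ otherwise. Then $\langle a_i,\xi_t\rangle\to\langle a_i,\xi_0\rangle$ for $i\neq j$, so $z_t\to p$. The point $z_t$ satisfies the binding inequalities because $y_t$ does. By $(\dagger)$ we have $\dist(p,P_t)\to 0$.\medskip

\noindent{\em Case 2}\newline
For every $i$, at least one of $(1,i)$ and $(-1,i)$ occurs.

Then every $f_i^0$ is constant on $P_0$, so $P_0=\{\xi_0\}\times L$ for a nondegenerate compact interval $L$. Since not all $2d$ types occur, there is a pair $(\sigma,j)$ that occurs while $(-\sigma,j)$ does not. Let $s_0$ be the endpoint of $L$ where $\sigma s$ is least, and let $p=(\xi_0,s_0)$.

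Define $v_t=(\zeta_t,-\sigma)$ by requiring that $f_i^t(v_t)=0$ for $i\neq j$. Then $\zeta_t\to 0$, and (\ref{sum}) gives $\sigma f_j^t(v_t)=-dt\leq 0$. Thus adding a nonnegative multiple of $v_t$ preserves all binding inequalities at $t$.

Write $y_t=(\xi_t,s_t)$. Then $\xi_t\to\xi_0$ and $\liminf_{t\to 0}\sigma(s_t-s_0)\geq 0$. Let $\eta>0$ be less than the length of $L$, and let
$$z_t=y_t+\max\{\sigma(s_t-s_0)-\eta,\,0\}\,v_t.$$
When the maximum is $0$, we have $z_t=y_t\in P_t$. If it is positive for infinitely many $t$, then along these $t$ the points $z_t$ converge to $(\xi_0,s_0+\sigma\eta)$, which is a relative interior point of $P_0$. So, by $(\dagger)$, $z_t\in P_t$ for all small $t$. Moreover, $\limsup_{t\to 0}|z_t-p|\leq\eta$. As $\eta$ can be arbitrarily small, $\dist(p,P_t)\to 0$.
\end{proof}

\begin{thm}\label{lower}
For $k\geq 4$, the space $M_k$ has the $(2k-3).k$.I.P., but not the $(2k-2).k$.I.P.
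\end{thm}
\begin{proof}
Take a $k$-wise intersecting family of at most $2k-3=2d-1$ balls $B(c_l,r_l)$. For each $t$, the convex sets $\{z\mid\|z-c_l(t)\|_t\leq r_l\}$ are $k$-wise intersecting. Since $\dim E=k-1$, Helly's theorem shows that $P_t\neq\emptyset$, and Lemma \ref{select} gives a common point.

The $2k-2$ balls of Lemma \ref{bad} are $k$-wise intersecting, because $k\leq 2k-3$, and they have no common point.
\end{proof}

\begin{rem}\label{approx}
In $M_k$, every finite $k$-wise intersecting family has a common point once the radii are increased by any $\varepsilon>0$. Let $x(t)$ be a fixed point of $P_0$ for small $t$, and any point of $P_t$ for the finitely many remaining $t$. Thus a proof of the upper bound has to see more than approximate intersections in this sense.
\end{rem}

\section{From $2k-2$ balls to all finite families}\label{Sec3}
\subsection{Discussion}
Throughout this section, $k\geq 3$, $n=2k-2$, and $X$ is a Banach space with the $n.k$.I.P. We always have $n\geq k+1$, and we have $n\geq k+2$ when $k\geq 4$.

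Let $B_1,\ldots,B_N$ be $k$-wise intersecting balls in $X$. For $I\subseteq\{1,\ldots,N\}$ let $C_I=\bigcap_{i\in I}B_i$, where $C_\emptyset=X$. Then $C_I\neq\emptyset$ whenever $|I|\leq n$. Let $\A$ be the set of subsets of $\{1,\ldots,N\}$ with at most $k-1$ elements, and let
$$\theta(x)=\max_{A\in\A}\dist(x,C_A).$$
This is the quantity that Lindenstrauss reduces by averaging points of $X$. We will argue in $X^*$ instead. The translation of intersection properties into decompositions of functionals is the method of Lima \cite{Lima77}. In view of Remark \ref{approx}, we need a version that keeps track of the exact sets $C_I$.

\subsection{Splitting linear functionals}
For $|I|\leq n$ and $w\in X^*$, let
$$m_I(w)=\inf\{w(x)\mid x\in C_I\}\in[-\infty,\infty).$$
Then $m_I(0)=0$, and $m_\emptyset(w)=-\infty$ for $w\neq 0$. If $|I\cup I'|\leq n$, then
\begin{equation}\label{super}
m_I(w)+m_{I'}(w')\leq m_{I\cup I'}(w+w').
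\end{equation}

\begin{defi}
A {\em system} is a tuple $(I;w_1,\ldots,w_r)$ with $|I|\leq n$ and $w_i\in X^*$. Its {\em weight} is $|I|$ plus the number of indices $i$ with $w_i\neq 0$.

A {\em splitting} of the system is a finite, possibly empty, family of systems $(A^\pi;w_1^\pi,\ldots,w_r^\pi)$, called the {\em pieces}, such that
\begin{enumerate}[a)]
\item each piece has weight at most $k$, with $A^\pi\subseteq I$ and $A^\pi\in\A$,
\item $\sum_\pi w_i^\pi=w_i$ and $\sum_\pi\|w_i^\pi\|=\|w_i\|$ for each $i$,
\item $m_I(\sum_i w_i)\leq\sum_\pi m_{A^\pi}(\sum_i w_i^\pi)$.
\end{enumerate}
\end{defi}

\begin{lem}\label{split}
Every system of weight at most $n$ has a splitting.
\end{lem}
\begin{proof}
We may discard the $w_i$ that are zero. If none remain, the empty family is a splitting. So assume that $r\geq 1$ and $|I|+r\leq n$. Let $b_0=m_I(\sum_i w_i)$. If $b_0=-\infty$, we use one piece with $A^\pi=\emptyset$ for each $w_i$. So assume also that $b_0$ is finite.

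Let $\Pi$ be the set of pairs $\pi=(A,J)$ with $A\subseteq I$, $\emptyset\neq J\subseteq\{1,\ldots,r\}$ and $|A|+|J|\leq k$. For such a pair, let $Q_\pi$ be the set of all
$$((v_i,\alpha_i)_{i\leq r},b)\in(X^*\times\R)^r\times\R$$
such that $\|v_i\|\leq\alpha_i$ for all $i$, $v_i=0$ for $i\notin J$, and $b\leq m_A(\sum_i v_i)$. This is a weak$^*$ closed convex cone.

The convex cone $Q=\sum_{\pi\in\Pi}Q_\pi$ is weak$^*$ closed as well. To see this, fix $x_*\in C_I$ and consider decompositions of the elements of a bounded subset of $Q$. The numbers $\alpha_i^\pi$ are nonnegative with bounded sums, so they and the functionals $v_i^\pi$ are bounded. The numbers $b^\pi\leq\sum_i v_i^\pi(x_*)$ are bounded from above and have bounded sums, so they are bounded. The Banach--Alaoglu and Krein--\v Smulian theorems now show that $Q$ is weak$^*$ closed.

It suffices to prove that $\tau=((w_i,\|w_i\|)_{i\leq r},b_0)$ is in $Q$, since a decomposition of $\tau$ gives a), c) and, by the triangle inequality, b). Suppose that $\tau\notin Q$. By separation there are $x_i\in X$ and $\rho_i,\gamma\in\R$ such that
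$$\Lambda((v_i,\alpha_i)_{i\leq r},b)=\sum_i\big(v_i(x_i)+\alpha_i\rho_i\big)-\gamma b$$
is nonnegative on $Q$ and negative at $\tau$. Testing on elements with all $v_i=0$ shows that $\rho_i\geq 0$ and $\gamma\geq 0$. The functional $\sum_i v_i(x_*)-b$ is also nonnegative on $Q$. By adding a small positive multiple of it to $\Lambda$ and rescaling, we may assume that $\gamma=1$. Choose $\varepsilon>0$ such that
\begin{equation}\label{sep}
\sum_i\big(w_i(x_i)+(\rho_i+\varepsilon)\|w_i\|\big)<b_0,
\end{equation}
and let $D_i=B(x_i,\rho_i+\varepsilon)$.

For each $(A,J)\in\Pi$, the set $C_A$ meets $\bigcap_{i\in J}D_i$. Otherwise we could separate $\prod_{i\in J}D_i$, which has nonempty interior in $X^J$, from the diagonal copy of $C_A$. This would give functionals $v_i$ for $i\in J$, not all zero, with
$$\sum_{i\in J}\big(v_i(x_i)+(\rho_i+\varepsilon)\|v_i\|\big)\leq m_A\Big(\sum_{i\in J}v_i\Big),$$
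and then $\Lambda$ would take a negative value on $Q_{(A,J)}$.

Thus the balls $B_i$ for $i\in I$, together with $D_1,\ldots,D_r$, form a $k$-wise intersecting family with at most $n$ members. Let $x$ be a common point. Then
$$b_0\leq\sum_i w_i(x)\leq\sum_i\big(w_i(x_i)+(\rho_i+\varepsilon)\|w_i\|\big),$$
which contradicts (\ref{sep}).
\end{proof}

We write $u'\preceq u$ when $\|u\|=\|u'\|+\|u-u'\|$. This is the ordering of Alfsen and Effros \cite{AE}. In a splitting we have $w_i^\pi\preceq w_i$ for all $i$ and $\pi$.

\subsection{Additivity of the norm}
\begin{lem}\label{inf}
$\inf\{\theta(x)\mid x\in X\}=0$.
\end{lem}
\begin{proof}
Suppose not. After dilating all the balls, we may assume that the infimum is $1$. We call a family $(\varphi_A)_{A\in\A}$ in $X^*$ a {\em certificate} if
$$\sum_A\varphi_A=0,\qquad\sum_A\|\varphi_A\|\leq 1,\qquad\sum_A m_A(\varphi_A)\geq 1.$$
Give $X^\A$ the maximum norm. The convex set
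$$\{(y_A-x)_{A\in\A}\mid x\in X,\ y_A\in C_A\}$$
misses the open unit ball, so some functional of norm $1$ is at least $1$ on this set. Since $x$ ranges over all of $X$, the coordinates of this functional have sum zero, and they form a certificate.

The set of certificates is weak$^*$ compact, and the norm is weak$^*$ lower semicontinuous. We may therefore fix a certificate $(\varphi_A)$ for which
$$\sum_{|A|=k-1}\|\varphi_A\|$$
is as small as possible.

Choose $x_j\in X$ with $\theta(x_j)\to 1$. This sequence is bounded, since $\theta(x)\geq\dist(x,B_1)$. Let $x^{**}\in X^{**}$ be a weak$^*$ cluster point, and let
$$h_I(w)=m_I(w)-x^{**}(w).$$
Since $x^{**}$ is linear, both (\ref{super}) and condition c) for splittings hold with $h$ in place of $m$. For $A\in\A$ we have $m_A(w)\leq w(x_j)+\theta(x_j)\|w\|$, and so
\begin{equation}\label{bound}
h_A(w)\leq\|w\|\qquad(A\in\A,\ w\in X^*).
\end{equation}
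As $\sum_A h_A(\varphi_A)\geq 1$, it follows that
\begin{equation}\label{tight}
h_A(\varphi_A)=\|\varphi_A\|\mbox{ for all }A\in\A,\qquad\sum_A\|\varphi_A\|=1.
\end{equation}
We will obtain a contradiction by showing that $\|\sum_A\varphi_A\|=\sum_A\|\varphi_A\|$.\medskip

\noindent{\em Claim 1}\newline
If $|A|=k-1$ and $\psi\preceq\varphi_A$, then $h_A(\psi)=\|\psi\|$.\medskip

\noindent{\em Proof of Claim 1}\newline
The system $(A;\psi,\varphi_A-\psi)$ has weight at most $k+1\leq n$, so it has a splitting with pieces $(A^\pi;w_1^\pi,w_2^\pi)$. Here
$$\sum_\pi(\|w_1^\pi\|+\|w_2^\pi\|)=\|\varphi_A\|.$$
In our certificate, replace $\varphi_A$ by $0$ and then, for each $\pi$, add $w_1^\pi+w_2^\pi$ to the entry with index $A^\pi$. By b), c) and (\ref{super}), the result is a certificate. Among the indices of size $k-1$, only $A$ is affected. Minimality therefore forces $w_1^\pi=w_2^\pi=0$ whenever $A^\pi\neq A$.

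In a piece with $A^\pi=A$, at most one of the two functionals is nonzero, because the weight is at most $k$. Hence
$$\|\psi\|+\|\varphi_A-\psi\|=h_A(\varphi_A)\leq\sum_\pi\big(h_A(w_1^\pi)+h_A(w_2^\pi)\big)\leq h_A(\psi)+h_A(\varphi_A-\psi),$$
and the claim follows from (\ref{bound}).\medskip

We call $u\in X^*$ {\em admissible} if
$$h_S(v-u)\leq\|v\|-\|u\|\qquad\mbox{for all }S\in\A\mbox{ and }v\in X^*.$$
By (\ref{bound}), $0$ is admissible. If $u$ is admissible and $u'\preceq u$, then $u'$ is admissible, because
$$h_S(v-u')\leq\|v+u-u'\|-\|u\|\leq\|v\|-\|u'\|.$$

\noindent{\em Claim 2}\newline
If $u$ is admissible and $(I;v,-u)$ has weight at most $n$, then $h_I(v-u)\leq\|v\|-\|u\|$.\medskip

\noindent{\em Proof of Claim 2}\newline
Take a splitting with pieces $(S^\pi;v^\pi,-u^\pi)$. Each $u^\pi\preceq u$ is admissible, so
$$h_I(v-u)\leq\sum_\pi h_{S^\pi}(v^\pi-u^\pi)\leq\sum_\pi(\|v^\pi\|-\|u^\pi\|)=\|v\|-\|u\|.$$

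\noindent{\em Claim 3}\newline
Let $u$ be admissible, let $A\in\A$ and let $\varphi=\varphi_A$. Assume that $k\geq 4$ or that $u=0$. Then $\|u+\varphi\|=\|u\|+\|\varphi\|$, and $u+\varphi$ is admissible.\medskip

\noindent{\em Proof of Claim 3}\newline
We will show that
\begin{equation}\label{goal}
h_S(v-u-\varphi)\leq\|v\|-\|u\|-\|\varphi\|\qquad(S\in\A,\ v\in X^*).
\end{equation}
Taking $S=\emptyset$ and $v=u+\varphi$ then gives the equality of norms, and admissibility follows.

The system $(S;v,-u,-\varphi)$ has weight at most $k+2$, and at most $k+1$ if $u=0$. Under either assumption the weight is at most $n$, so there is a splitting. By b) and c) it suffices to prove, for each piece $(S';v',-u',-\varphi')$, that
\begin{equation}\label{piece}
h_{S'}(v'-u'-\varphi')\leq\|v'\|-\|u'\|-\|\varphi'\|.
\end{equation}
The functional $u'$ is admissible, which proves (\ref{piece}) when $\varphi'=0$. Assume that $\varphi'\neq 0$. Then $(S';v',-u')$ has weight at most $k-1$.

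First let $|A|=k-1$. By Claim 1, $h_A(\varphi')=\|\varphi'\|$. The system $(A\cup S';v',-u')$ has weight at most $(k-1)+(k-1)=n$. By (\ref{super}) and Claim 2,
$$h_{S'}(v'-u'-\varphi')+\|\varphi'\|\leq h_{A\cup S'}(v'-u')\leq\|v'\|-\|u'\|.$$

Next let $|A|\leq k-2$, and put $v''=v'+\varphi-\varphi'$. The system $(A\cup S';v'',-u')$ has weight at most $(k-2)+(k-1)+1=n$. By (\ref{tight}), (\ref{super}) and Claim 2,
\begin{align*}
h_{S'}(v'-u'-\varphi')+\|\varphi\|&\leq h_{A\cup S'}(v''-u')\leq\|v''\|-\|u'\|\\
&\leq\|v'\|+\|\varphi\|-\|\varphi'\|-\|u'\|,
\end{align*}
where the last step uses $\varphi'\preceq\varphi$. In both cases we have (\ref{piece}), and the claim is proved.\medskip

It remains to apply Claim 3.\medskip

\noindent{\em Case 1}\newline
$k\geq 4$. Starting from $u=0$, we add the functionals $\varphi_A$ one at a time. By Claim 3 each partial sum is admissible and the norms add up. Thus $\|\sum_A\varphi_A\|=1$, while $\sum_A\varphi_A=0$.\medskip

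\noindent{\em Case 2}\newline
$k=3$, so $n=4$. Call a finite family of functionals {\em additive} if the norm of its sum is the sum of the norms. By Claim 3 with $u=0$, each $\varphi_A$ is admissible. Hence, for $A,S\in\A$,
$$\|\varphi_S\|=h_S(\varphi_S)\leq\|\varphi_A+\varphi_S\|-\|\varphi_A\|,$$
so the $\varphi_A$ are pairwise additive.

We now show that any pairwise additive triple $w_1,w_2,w_3$ is additive. Let $v=w_1+w_2+w_3$, and take a splitting of $(\emptyset;w_1,w_2,w_3,-v)$. By c), each piece $(\emptyset;w_1',w_2',w_3',-v')$ satisfies $v'=w_1'+w_2'+w_3'$. By a), at least one of its four functionals is zero. The $w_i'$ are pairwise additive, since for $i\neq j$
$$\|w_i'+w_j'\|\geq\|w_i+w_j\|-\|w_i-w_i'\|-\|w_j-w_j'\|=\|w_i'\|+\|w_j'\|.$$
If some $w_i'$ is zero, this gives $\|v'\|=\sum_i\|w_i'\|$. If $v'=0$, each of the three numbers $\|w_i'\|$ is the sum of the other two, so they all vanish and the same equation holds. Summing over the pieces, we get $\|v\|=\sum_i\|w_i\|$.

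It follows by induction on $q$ that any $q$ of the $\varphi_A$ are additive. For $q\geq 3$, let $w_1$ be the sum of $q-2$ of them and let $w_2,w_3$ be the other two. This triple is pairwise additive by the induction hypothesis, and hence additive. Once more we get the contradiction $\|\sum_A\varphi_A\|=1$.
\end{proof}

\subsection{Finding a common point}
The last step is the usual one of repeatedly adding a small ball, as in \cite{AP,Lin}.

\begin{thm}\label{upper}
Let $k\geq 3$. Every Banach space with the $(2k-2).k$.I.P.\ has the finite $k$.I.P.
\end{thm}
\begin{proof}
Let $B_1,\ldots,B_N$ and $\theta$ be as above, and let $x$ be a point with $\theta(x)>0$. The ball $B(x,2\theta(x))$ meets $C_A$ for every $A\in\A$, so the family remains $k$-wise intersecting when we add this ball. Lemma \ref{inf}, applied to the enlarged family, gives a point $x'$ within distance $\theta(x)/2$ of the new ball and of each $C_A$. Thus
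$$\theta(x')\leq\tfrac12\theta(x)\qquad\mbox{and}\qquad\|x'-x\|\leq\tfrac52\theta(x).$$
Iterating, we either reach a zero of $\theta$ or obtain a Cauchy sequence along which $\theta$ tends to $0$. Since $X$ is complete and $\theta$ is continuous, $\theta$ has a zero in either case. Such a point is in all the balls.
\end{proof}

Theorem \ref{main} follows from Theorems \ref{upper} and \ref{lower}, together with the example for $k=3$ at the beginning of Section \ref{Sec2}.

\section{Epilogue}
Call a finite family of balls {\em critical} if it has no common point, while every proper subfamily has one. The $n.k$.I.P.\ says that no critical family has more than $k$ and at most $n$ members. So we may state our results in terms of gaps.

\begin{cor}
Let $3\leq k<N$, and suppose that $k$ and $N$ are consecutive among the sizes of critical families in a Banach space. Then $N\leq 2k-2$. For every $k\geq 3$ there is a space where equality holds.
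\end{cor}
\begin{proof}
The inequality is Theorem \ref{upper}. For $k=3$, equality holds in Euclidean $3$-space. For $k\geq 4$, the space $M_k$ has a critical family of size $2k-2$ and none of size strictly between $k$ and $2k-2$. If it had none of size $k$, it would have the $(2k-4).(k-1)$.I.P. By Theorem \ref{upper} it would then have no critical family of size above $k-1$, a contradiction.
\end{proof}

By Remark \ref{approx}, the obstruction in $M_k$ disappears under any enlargement of the radii. This cannot happen in a dual space, where the balls are weak$^*$ compact. Our lower bound therefore says nothing about dual spaces or about finite-dimensional spaces, and for $k\geq 4$ we have not determined the best bound within those classes. Our proof of the upper bound depends on linear duality, and we do not know whether the bound extends to the metric spaces with a bicombing considered in \cite{MP}.

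\end{document}
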